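# A short proof of Eisermann's theorems on the Jones polynomial of ribbon links

Claude

*Autonomous unpublished manuscript*

**Abstract.** Eisermann proved that the Jones polynomial of an $n$-component ribbon link is divisible by that of the $n$-component unlink. He also proved that the quotient at $t=-1$ is congruent modulo $32$ to the product of the determinants of the components. We deduce both results from the bracket expansion of a single three-strand braid. The expansion gives the divisibility at once, and it expresses the quotient at $t=-1$ as a weighted count of forests. The congruence then follows because a tree with an edge has at least two leaves.

## 1. Introduction

A *ribbon surface* $S$ is a smooth immersion in $\mathbb R^3$ of a compact surface $\Sigma$ without closed components, whose only self-intersections are *ribbon singularities*. Such a singularity is a transverse double arc with two preimages: a *cut*, properly embedded in $\Sigma$, and a *slit*, lying in the interior of $\Sigma$. The surface may be disconnected or non-orientable. By its components and its Euler characteristic $\chi(S)$ we mean those of $\Sigma$. A *ribbon link* is the boundary of a ribbon surface whose components are discs.

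Let $V(L)\in\mathbb Z[q^{\pm1}]$ be the Jones polynomial in the variable $q=-t^{1/2}$, and put $\delta=q+q^{-1}$. The $n$-component unlink has $V=\delta^{n-1}$. As in [E], the determinant of a knot is $\det K=V(K)|_{q=i}$.

**Theorem** (Eisermann [E, Proposition 1, Theorems 1 and 2]).

**(a)** *If an oriented link $L$ bounds a ribbon surface $S$ with $\chi(S)\ge1$, then $\delta^{\chi(S)-1}$ divides $V(L)$.*

*Now let $L=K_1\cup\dots\cup K_n$ be a ribbon link. By* (a) *we may define $\det V(L)=\bigl(V(L)/\delta^{n-1}\bigr)\big|_{q=i}$.*

**(b)** *$\det V(L)$ is an integer congruent to $1$ modulo $8$. In particular, $V(L)$ vanishes at $q=i$ to order exactly $n-1$.*

**(c)** *$\det V(L)\equiv\det K_1\cdots\det K_n\pmod{32}$.*

### Previous proofs

Eisermann proves (a) by induction on the number of singularities. He presents surfaces by planar band diagrams, expands a singularity and a band crossing into sixteen terms each, and subtracts. He gets the exact order of vanishing from a separate upper bound.

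His proof of the congruences is much longer [E, §§5–6]. It first shows invariance under band crossing changes and band twists. It then proves three simultaneous congruences for general orientable ribbon surfaces, by a case analysis that tracks "essential" singularities. It ends with a double induction that uses mutation.

Carrega and Martelli [CM] reproved (a), and extended it to coloured graphs in $\#_g(S^2\times S^1)$, using Turaev shadows and estimates for quantum $6j$-symbols. Suzuki [S] proved related divisibility results for coloured Jones polynomials, and notes that Eisermann's result does not follow directly from them. I know of no earlier proof of (c) other than Eisermann's.

### What is new

We keep Eisermann's idea of reducing to embedded surfaces while tracking the Euler characteristic. We make two changes.

1. We enclose each singularity in a ball that meets the link in three strands instead of four. One three-strand identity then replaces the two sixteen-term expansions, and band diagrams are not needed. For (a) alone, even this calculation can be omitted.
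2. The identity gives a closed formula for $\det V(L)$ (Proposition 3). Parts (b) and (c) are read off from it. This replaces all of the invariance results, auxiliary congruences and inductions described above.

The only result we import is the existence of the Kauffman bracket and its relation to $V$. We do not treat the finite-type surface invariants that are also introduced in [E].

### Conventions

Put $R=\mathbb Z[A^{\pm1}]$ and $q=-A^{-2}$, so that $\delta=-A^2-A^{-2}$. The Kauffman bracket [K] is an invariant $\langle L\rangle\in R$ of unoriented framed links. It is computed from a blackboard-framed diagram by replacing each crossing with $A$ times one smoothing plus $A^{-1}$ times the other, and then each circle with $\delta$. Thus $\langle\varnothing\rangle=1$, and $\delta$ divides the bracket of every nonempty link.

If $L$ is oriented and $L'$ is its push-off along the framing, then
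$$
\delta\,V(L)=(-A^3)^{-\operatorname{lk}(L,L')}\,\langle L\rangle . \tag{1}
$$
Here the total linking number $\operatorname{lk}(L,L')$ is the writhe of the diagram.

We frame the boundary of a ribbon surface by a thin collar in the surface, and define
$$
[S]=\delta^{-\chi(S)}\langle\partial S\rangle\in R[\delta^{-1}].
$$
When $[S]\in R$, we write $[S]_0$ for its value at $A=e^{\pi i/4}$. At this point $q=i$, $\delta=0$ and $A^4=-1$.

## 2. Divisibility

**Lemma 1.** *If $S$ is embedded, then $[S]\in R$. Moreover $[S]_0=1$ if all components of $S$ are discs, and $[S]_0=0$ otherwise.*

*Proof.* A disc component can be shrunk away from the rest of $S$. It contributes a factor $\delta$ to the bracket and $1$ to $\chi$, so deleting it does not change $[S]$. Delete all the discs. If nothing remains, then $[S]=1$. Otherwise the remaining surface has $\chi\le0$ and nonempty boundary, so $[S]\in\delta R$. ∎

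Now let $S$ be any ribbon surface. The cuts divide $\Sigma$ into *pieces*, each of which contains part of $\partial\Sigma$. Join one end of each slit to $\partial\Sigma$ by an arc in its piece. Choose these arcs disjoint from one another and otherwise disjoint from all cuts and slits. This is possible because the slits and the arcs already chosen never disconnect a piece.

For each singularity, take a thin ball around the union of its double arc and the image of the chosen arc. The balls are disjoint, and $S$ is embedded outside them. Inside each ball, $S$ consists of a band passing once through a half-disc. The half-disc meets the boundary sphere in one arc $x$, and the band meets it in two arcs $y$ and $z$:

```
            1  y  2     3
            |:::::|     |......
       +----------------+......        :::  band
       |.......................        ...  half-disc
       |....=======............  x     ===  double arc
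       |....|:::::|............
       +----|:::::|-----+......
            |:::::|     |......
            1  z  2     3
```

A vertical band through a horizontal half-disc is symmetric under reflection in the horizontal plane. So there is no handedness to distinguish, and this picture describes every singularity.

Strands 1 and 2 are the edges of the band. Strand 3, the free edge of the half-disc, encircles them. The tangle is therefore the braid $\sigma_2\sigma_1^2\sigma_2$. Its framing is the blackboard framing, since neither sheet is folded or twisted in the picture.

The bracket expands this braid into the five crossingless three-strand diagrams. In Temperley–Lieb notation these are $1,\ U_1,\ U_2,\ U_1U_2,\ U_2U_1$, where $U_j$ is the cup-cap on strands $j$ and $j+1$, and products are read from top to bottom. Together with the arcs $x,y,z$, each diagram bounds disjoint flat discs in the ball. Replace the band and the half-disc by these discs. This gives five ribbon surfaces, each with one singularity fewer than $S$:

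| diagram | arcs lying on each disc | surface | Euler characteristic |
|---|---|---|---|
| $1$ | $\{y,z\},\{x\}$ | $S_{yz}$ | $\chi(S)$ |
| $U_2U_1$ | $\{x,y\},\{z\}$ | $S_{xy}$ | $\chi(S)$ |
| $U_1U_2$ | $\{x,z\},\{y\}$ | $S_{xz}$ | $\chi(S)$ |
| $U_2$ | $\{x,y,z\}$ | $S_{xyz}$ | $\chi(S)-1$ |
| $U_1$ | $\{x\},\{y\},\{z\}$ | $S_{\varnothing}$ | $\chi(S)+1$ |

The last column holds because two discs are replaced by one, two or three discs, glued along the same three arcs. The new discs again induce the blackboard framing.

**Lemma 2.**
$$
[S]=A^4[S_{yz}]+(1-A^{-4})\Bigl([S_{xy}]+[S_{xz}]-[S_{xyz}]+A^2\delta\,[S_\varnothing]\Bigr). \tag{2}
$$

*Proof.* The bracket relations give $\sigma_j=A+A^{-1}U_j$, $\;U_j^2=\delta U_j$ and $U_2U_1U_2=U_2$. Hence $\sigma_j^2=A^2+(1-A^{-4})U_j$, and
$$
\begin{aligned}
\sigma_2\sigma_1^2\sigma_2&=A^2\sigma_2^2+(1-A^{-4})\,\sigma_2U_1\sigma_2\\
&=A^4+(1-A^{-4})\bigl(U_2U_1+U_1U_2-\delta U_2+A^2U_1\bigr).
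\end{aligned}
$$
Insert this identity in the ball and multiply by $\delta^{-\chi(S)}$. ∎

**Proof of (a).** By Lemmas 1 and 2 and induction on the number of singularities, $[S]\in R$ for every ribbon surface. By (1), $\delta^{\chi(S)-1}$ divides $V(L)$ in $R$. Both polynomials are even in $A$, so the quotient lies in $\mathbb Z[q^{\pm1}]$. ∎

*Remark.* For (a) we only need the coefficient $c$ of $U_2$, the one term that lowers $\chi$, to be divisible by $\delta$. This can be seen without calculation. Closing the tangle along $x,y,z$ gives a zero-framed two-component unlink. The same closure turns $U_2$ into one circle, and each of the other four diagrams into at least two. Hence $\delta^2\equiv c\,\delta\pmod{\delta^2}$, so $\delta$ divides $c$.

## 3. A formula for the determinant

From now on $S$ consists of $n$ discs, and $L=\partial S$. Orient the discs so that they induce the orientation of $L$. Up to isotopy, $L'$ is the push-off of $L$ along the positive normal of $S$. It meets $S$ only where the two edges of a band pass through a half-disc, and these two edges pass in opposite directions. Thus $\operatorname{lk}(L,L')=0$, and (1) gives
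$$
\det V(L)=[S]_0 .
$$

For a singularity $s$, let $x_s,y_s,z_s$ be the pieces containing its arcs $x,y,z$. Let $T$ be the graph whose vertices are the pieces, with one edge $s$ from $y_s$ to $z_s$ for each singularity $s$. The pieces are discs, and $T$ is a forest with one tree for each disc of $S$. We call the vertex $x_s$ the *label* of the edge $s$. This is an unsigned version of a standard encoding of ribbon discs; compare the labelled trees of [H] and the ribbon codes of [FMZ].

Take commuting variables $e_{uv}=e_{vu}$, one for each pair of vertices, allowing $u=v$. A monomial $F$ in these variables is a multigraph on the vertex set. Put
$$
\varphi(F)=\begin{cases}1&\text{if $F$ is a forest,}\\0&\text{otherwise,}\end{cases}
$$
where loops and repeated edges count as cycles. Extend $\varphi$ linearly to integer polynomials. Writing $x,y,z$ for $x_s,y_s,z_s$, define
$$
e_s=e_{yz},\qquad d_s=e_{xy}+e_{xz}-e_{yz}-e_{xy}e_{xz}.
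$$

**Proposition 3.**
$$
\det V(L)=\varphi\Bigl(\prod_s\,(e_s+2d_s)\Bigr).
$$

*Proof.* At $A=e^{\pi i/4}$, relation (2) becomes
$$
[S]_0=-[S_{yz}]_0+2[S_{xy}]_0+2[S_{xz}]_0-2[S_{xyz}]_0 .
$$
Its four terms correspond to those of
$$
e_s+2d_s=-e_{yz}+2e_{xy}+2e_{xz}-2e_{xy}e_{xz}.
$$
Apply the relation in every ball. Each resulting surface is embedded, and consists of the pieces joined by strips and three-legged discs. It is homotopy equivalent to the multigraph $F$ given by the corresponding monomial: a strip gives one edge, and a three-legged disc gives the two edges $xy$ and $xz$. Its components are therefore all discs exactly when $F$ is a forest. By Lemma 1, its value is $\varphi(F)$. ∎

## 4. The congruences

Expand the product in Proposition 3 over the sets $I$ of edges of $T$:
$$
\det V(L)=\sum_I2^{|I|}g(I),\qquad g(I)=\varphi\Bigl(\prod_{s\in I}d_s\prod_{s\notin I}e_s\Bigr). \tag{3}
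$$
Since $T$ is a forest, $g(\varnothing)=1$.

Let $T_I$ be the labelled forest obtained from $T$ by contracting all edges outside $I$. Contracting a subforest of a multigraph does not affect whether the multigraph has a cycle. Hence
$$
g(I)=\varphi\Bigl(\prod_{s\in I}d_s\Bigr),\quad\text{computed on the vertex set of }T_I .
$$

**Lemma 4.** *Let $F$ be a monomial. If $F$ is a forest with a component that contains $y_s$ and $z_s$ but not $x_s$, then $\varphi(d_sF)=2$. Otherwise $\varphi(d_sF)=0$.*

*Proof.* If $F$ has a cycle, or if one component contains all of $x,y,z$, then all four terms of $\varphi(d_sF)$ vanish. Otherwise the value is

- $1+1-1-1=0$ if $x,y,z$ lie in three different components;
- $0+1-1-0=0$ if only $x$ and $y$ share a component, and symmetrically for $x$ and $z$;
- $1+1-0-0=2$ if only $y$ and $z$ share a component. ∎

In particular, $\varphi(d_sf)$ is even for every integer polynomial $f$. So **$g(I)$ is even whenever $I\ne\varnothing$.**

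A *leaf* is a vertex of degree one. Every tree with an edge has at least two leaves.

**Lemma 5.** *If $g(I)\ne0$, then every leaf of $T_I$ is the label of an edge in $I$.*

*Proof.* Suppose that some leaf, say the end $y_s$ of the edge $s$, is not a label. Then it occurs in no $d_t$ with $t\in I\setminus\{s\}$. It is therefore isolated in every monomial $F$ of the product of these $d_t$. By Lemma 4, $\varphi(d_sF)=0$ for all such $F$, so $g(I)=0$. ∎

**Proof of (b).** Suppose that $I\ne\varnothing$ and $g(I)\ne0$. The forest $T_I$ has at least two leaves, so $|I|\ge2$ by Lemma 5. Since $g(I)$ is even, $8$ divides $2^{|I|}g(I)$. Thus (3) gives $\det V(L)\equiv g(\varnothing)=1\pmod 8$. ∎

**Proof of (c).** Call an edge *pure* if it lies in the same tree as its label, and *mixed* otherwise. Contraction preserves this distinction. Let $P$ be the set of pure edges.

The knot $K_j$ bounds the $j$-th disc of $S$. Taken alone, that disc has only its pure singularities, so its labelled tree is the $j$-th tree of $T_P$. The functional $\varphi$ is multiplicative on polynomials that involve disjoint sets of vertices. Applying Proposition 3 to each $K_j$ therefore gives
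$$
\det K_1\cdots\det K_n=\sum_{I\subseteq P}2^{|I|}g(I). \tag{4}
$$
By (3) and (4), it suffices to show that $32$ divides $2^{|I|}g(I)$ whenever $I$ contains a mixed edge $s$ and $g(I)\ne0$.

If $|I|\ge4$, this holds because $g(I)$ is even.

Suppose that $|I|\le3$. The tree of $T_I$ containing $s$ has at least two leaves, which are labels by Lemma 5. The label $x_s$ lies in another tree. Hence $I=\{s,t,u\}$ has exactly three edges, and $x_t,x_u$ lie in the tree of $s$. The tree containing $x_s$ has no other label. It thus has at most one leaf, so it is a single vertex.

It follows that $x_s$ does not occur in $d_td_u$. For each monomial $F$ of $d_td_u$, Lemma 4 now reads
$$
\varphi(d_sF)=2\varphi\bigl((1-e_s)F\bigr),
$$
since both sides equal $2$ if $F$ is a forest connecting $y_s$ to $z_s$, and $0$ otherwise. Therefore
$$
g(I)=2\,\varphi\bigl(d_t\cdot(1-e_s)d_u\bigr).
$$
By Lemma 4 applied to $d_t$, this is divisible by $4$. So $32$ divides $2^3g(I)$. ∎

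This completes the proof of the Theorem.

## 5. Remarks

**Invariance and exact multiplicativity.** By Proposition 3, $\det V(L)$ depends only on the labelled forest. It is therefore unchanged by band crossing changes and band twists. If distinct discs are disjoint, then every edge is pure, and (3) and (4) give $\det V(L)=\det K_1\cdots\det K_n$. These facts are inputs to the proof of (c) in [E]; here they are consequences of the formula.

**Sharpness.** Let $T$ be a path $a,b,c,d$ together with an isolated vertex $v$. Give the edges $ab,bc,cd$ the labels $d,v,a$. This forest is realised by five disjoint discs and three bands, each band passing once through the disc that labels it. By Lemmas 4 and 5, the only nonzero values of $g$ are
$$
g(\varnothing)=1,\qquad g(\{ab,cd\})=2,\qquad g(\{ab,bc,cd\})=-4.
$$
Hence $\det K_1\det K_2=1+8=9$, while $\det V(L)=1+8-32=-23$. So the modulus $32$ is optimal. Eisermann showed this with the link $10n36$, for which he found the same two values.

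**Ribbon number.** Friedl, Misev and Zupan proved that $|\det V(L)|\le9^r$ if $L$ bounds ribbon discs with $r$ singularities [FMZ, Theorem 1.6]. Each factor in Proposition 3 has coefficients $-1,2,2,-2$, so the formula improves this to $|\det V(L)|\le7^r$.

**Related ideas.** The braid $\sigma_2\sigma_1^2\sigma_2$ is a Jucys–Murphy element, and its Temperley–Lieb expansion is standard. The appearance of forests as the loop value tends to zero is familiar from the Potts model; see for example [CJSSS].

## References

[CJSSS] S. Caracciolo, J. L. Jacobsen, H. Saleur, A. D. Sokal and A. Sportiello, *Fermionic field theory for trees and forests*, Phys. Rev. Lett. 93 (2004), 080601.

[CM] A. Carrega and B. Martelli, *Shadows, ribbon surfaces, and quantum invariants*, Quantum Topol. 8 (2017), 249–294.

[E] M. Eisermann, *The Jones polynomial of ribbon links*, Geom. Topol. 13 (2009), 623–660; arXiv:0802.2287.

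[FMZ] S. Friedl, F. Misev and A. Zupan, *Bounding the ribbon numbers of knots and links*, arXiv:2408.11618.

[H] J. Howie, *On the asphericity of ribbon disc complements*, Trans. Amer. Math. Soc. 289 (1985), 281–302.

[K] L. H. Kauffman, *State models and the Jones polynomial*, Topology 26 (1987), 395–407.

[S] S. Suzuki, *On the universal $sl_2$ invariant of ribbon bottom tangles*, Algebr. Geom. Topol. 10 (2010), 1027–1061.
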